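\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\D}{\mathcal{D}}
\newcommand{\haar}{\mathbf{m}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title{Squarefree values on thin groups and missing digit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give asymptotics for the squarefree values of a polynomial along a random walk on any finitely generated group of integer matrices with connected perfect Zariski closure. We also prove, in every base, the conjecture of Erd\H{o}s, Mauduit and S\'ark\"ozy on squarefree numbers with digits $0$ and $1$, and we count the squarefree terms of every Piatetski-Shapiro sequence. The proofs use Vojta's height inequality, recently established by OpenAI.
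\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be an infinite, finitely generated subgroup of $\SL_s(\Z)$ with connected Zariski closure $G$. Fix a probability measure on $\Gamma$ whose support is finite, contains the identity and generates $\Gamma$ as a group. Let $\gamma_k$ be the product of $k$ independent elements with this law. For a polynomial $f$ in the matrix entries with integer coefficients, define $E(k)$ by
\begin{equation}\label{E}
\PP\big(f(\gamma_k)\text{ is squarefree}\big)=C(\Gamma,f)+E(k),
\end{equation}
where
\begin{equation}\label{C}
C(\Gamma,f)=\haar\{g\in\widehat\Gamma;\ p^2\nmid f(g)\text{ for every prime }p\}.
\end{equation}
Here $\widehat\Gamma$ is the closure of $\Gamma$ in $\SL_s(\widehat\Z)$ and $\haar$ is its Haar probability measure, so that \eqref{C} is the density predicted by congruences. We say that $f$ is \emph{reduced on} $G$ if it is not identically zero on $G$ and its divisor on $G$ has no multiple component. For such $f$ one expects that $E(k)\to0$.

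The affine sieve of Bourgain, Gamburd and Sarnak \cite{BGS}, completed by Salehi Golsefidy and Sarnak \cite{SGS}, produces values of $f$ with a bounded number of prime factors whenever $G$ is perfect, that is $G=[G,G]$. It works even when $\Gamma$ is \emph{thin}, meaning of infinite index in $G(\Z)$. No squarefree sieve was available in this generality. Expansion controls the condition $p^2\mid f(\gamma_k)$ only for $p\leq e^{\delta k}$ with $\delta$ small, while the relevant primes can be far more numerous than the possible values of $\gamma_k$.

Bourgain and Kontorovich \cite{BK2,BK3} overcame this obstacle for $f=\tr^2-4$ on semigroups coming from continued fractions, and so answered a question of Einsiedler, Lindenstrauss, Michel and Venkatesh on low-lying fundamental geodesics. Their argument needs a large set of partial quotients, so that the semigroup is almost as dense as $\SL_2(\Z)$. For the full lattice $\Z^m$, Granville \cite{Granville} and Poonen \cite{Poonen} deduced the density of squarefree values from the $abc$ conjecture.

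Vojta's generalization of that conjecture \cite{Vojta} has just been proved by OpenAI \cite{OAI}. With its help we obtain a squarefree sieve with no restriction on the thinness of $\Gamma$ or on the degree of $f$.

\begin{thm}\label{main}
Suppose that $G$ is perfect and that $f$ is reduced on $G$. Then there is $c>0$ such that
\[
E(k)=O(e^{-ck}).
\]
Moreover, the following conditions are equivalent:
\begin{enumerate}[\upshape i)]
\item $C(\Gamma,f)>0$;
\item $f(\gamma)$ is squarefree for at least one $\gamma\in\Gamma$;
\item for every $z$ there is $\gamma\in\Gamma$ such that $p^2\nmid f(\gamma)$ for all $p\leq z$.
\end{enumerate}
\end{thm}

\begin{rmk}
At the time of writing, \cite{OAI} is a preprint accompanied by a Lean formalization. The case of it that we need is stated as Theorem \ref{vojta} and is used once, as a black box, in Lemma \ref{key}. All the results of this introduction depend on it, and we make no claim that their constants are effective.
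\end{rmk}

The random walk is not required to be symmetric, so semigroups are covered as well.

\begin{cor}\label{dense}
Under the hypotheses of Theorem \ref{main}, let $\Gamma^+\subset\Gamma$ be a finitely generated monoid which generates $\Gamma$ as a group. If $f$ takes one squarefree value on $\Gamma$, then the elements $\gamma\in\Gamma^+$ with $f(\gamma)$ squarefree are Zariski dense in $G$.
\end{cor}

For example, put $g_a=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$, fix any $a\geq2$, and let $\Gamma^+$ be generated by the products $g_ig_j$ with $i,j\in\{1,a\}$. The hyperbolic elements $g_1^2$ and $g_a^2$ have no common fixed point, so $G=\SL_2$. The polynomial $\tr^2-4$ is reduced on $\SL_2$ and equals $5$ at $g_1^2$. A closed geodesic for which $\tr^2-4$ is squarefree is fundamental (see \cite{BK2}). Hence infinitely many fundamental geodesics have all their partial quotients in $\{1,a\}$.

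\subsection{Two sparse sequences of integers}

Erd\H{o}s, Mauduit and S\'ark\"ozy \cite{EMS} conjectured that in every base $b$ there are infinitely many squarefree numbers whose digits are all $0$ or $1$. Filaseta and Konyagin \cite{FK} had proved this for $b\leq5$. Bazlov \cite{Bazlov} recently settled the analogue over function fields, and reports no progress over the integers since \cite{FK}.

In this subsection $f\in\Z[x]$ is nonconstant and has no repeated root, and $\rho(q)$ is the number of its roots modulo $q$.

\begin{thm}\label{digits}
Let $b\geq3$ and let $\D\subset\{0,\dots,b-1\}$ be a set of at least two digits whose differences have greatest common divisor $1$. Put $\D_k=\{\sum_{0\leq i<k}\varepsilon_ib^i;\ \varepsilon_i\in\D\}$. Then, for some $c>0$,
\begin{equation}\label{digitseq}
\frac{\#\{n\in\D_k;\ f(n)\text{ is squarefree}\}}{\#\D_k}=C_b\prod_{p\nmid b}\left(1-\frac{\rho(p^2)}{p^2}\right)+O\big(e^{-c\sqrt k}\big),
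\end{equation}
where $C_b$ is the proportion of $n\in\D_2$ such that $p^2\nmid f(n)$ for all $p\mid b$.
\end{thm}

For $\D=\{0,1\}$ and $f(x)=x$ we have $C_b=3/4$ if $b$ is squarefree and $C_b=1/2$ otherwise. This proves the conjecture in every base. In base ten the limiting proportion is $25/(4\pi^2)$.

Another classical question is whether $\lfloor n^\sigma\rfloor$ is squarefree with density $6/\pi^2$ for every non-integral $\sigma>1$. After work of Rieger and of Cao and Zhai, this was known for $\sigma<149/87$ (see \cite{BBBSW}). We obtain the whole range.

\begin{thm}\label{PS}
For every non-integral $\sigma>1$ we have, as $X\to\infty$,
\[
\#\{n\leq X;\ f(\lfloor n^\sigma\rfloor)\text{ is squarefree}\}=X\prod_p\left(1-\frac{\rho(p^2)}{p^2}\right)+o(X).
\]
\end{thm}

\subsection{Products of two random elements}

A random walk is the product of its two halves, and an integer with missing digits is the sum of its lower and upper parts. This structure suffices to exclude large square factors. Write $\|g\|$ for the largest absolute value of an entry of $g$.

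\begin{thm}\label{intermediate}
Let $G\subset\SL_s$ be any connected algebraic group over $\Q$, let $f$ be reduced on $G$ and let $\delta>0$. There are an integer $K\geq1$, a number $H_0$ and a polynomial $R$, not identically zero on $G^{2K}$, with the following property.

Let $H\geq H_0$ and let $\alpha,\beta$ be independent random elements of $G(\Z)$ with $\|\alpha\|,\|\beta\|\leq H$. Suppose that
\begin{equation}\label{eta}
\PP\big(p\mid f(\alpha g)\big)\leq\eta\quad\text{and}\quad\PP\big(p\mid f(g\beta)\big)\leq\eta
\end{equation}
for all $g\in G(\Z)$ and all primes $p>H^\delta$. Then
\[
\PP\big(p^2\mid f(\alpha\beta)\text{ for some }p>H^\delta\big)^{K^2}\leq K^4\eta+\PP\big(R(\alpha_1,\dots,\alpha_K,\beta_1,\dots,\beta_K)=0\big),
\]
where the $\alpha_i$ and $\beta_j$ are independent copies of $\alpha$ and $\beta$.
\end{thm}

The idea of applying a height inequality to a product of translates of $f$ is due to Granville \cite{Granville}. With $K$ fixed translates it saves a factor of order $K$. We let the translates vary too, and consider the $K^2$ numbers $f(\alpha_i\beta_j)$. They depend on only $2K$ group elements, and for this reason they cannot all have distinct large square factors outside a hypersurface. The convexity argument of K\H{o}v\'ari, S\'os and Tur\'an turns this into a power saving.

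\section{Notation}

The letter $p$ denotes a prime, $\mu$ is the M\"obius function, and $0$ is not squarefree. We write $e(\theta)=e^{2\pi i\theta}$ and, for real $\theta$, $\|\theta\|$ is the distance to the nearest integer. The letter $c$ stands for a positive constant which may change from line to line. Constants may depend on the data of the theorem being proved and on $\delta$, but not on $k$, $H$ or $X$, which we assume to be large.

Unless otherwise stated, polynomials have integer coefficients. We put $G(\Z)=G(\Q)\cap\SL_s(\Z)$, and define $G(\Z_p)$ likewise. The additive group $\Ga$ is identified with the upper unipotent subgroup of $\SL_2$.

\section{Initial steps}

For a random integer $N$ and $y\geq1$, put
\begin{align*}
S_{\leq y}&=\sum_{d\leq y}\mu(d)\,\PP(d^2\mid N),\qquad T_y=\sum_{y<d\leq y^2}\mu^2(d)\,\PP(d^2\mid N),\\
S_{>y}&=\PP(p^2\mid N\text{ for some }p>y).
\end{align*}

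\begin{lem}\label{sieve}
If $|N|\leq X$, then for every $\epsilon>0$
\[
\PP(N\text{ is squarefree})=S_{\leq y}+O_\epsilon\big(X^\epsilon(T_y+S_{>y})+y\,\PP(N=0)\big).
\]
\end{lem}

\begin{proof}
The event $N=0$ accounts for the last error term. If $N\neq0$, then
\[
\mu^2(|N|)-\sum_{d\leq y,\ d^2\mid N}\mu(d)=\sum_{d>y,\ d^2\mid N}\mu(d).
\]
The right-hand side is $O_\epsilon(X^\epsilon)$ by the divisor bound. It vanishes unless $d^2\mid N$ for some squarefree $d>y$. Such a $d$ has either a prime factor larger than $y$ or a divisor in $(y,y^2]$.
\end{proof}

\section{Preparatory results}

Let $V$ be a smooth, projective, geometrically irreducible variety over $\Q$, with canonical divisor $K_V$. For a divisor $D$, let $h_D$ be an associated logarithmic Weil height. If $D$ is effective, extend $V$ and $D$ to a smooth projective scheme and an effective Cartier divisor over $\Z[S^{-1}]$, where $S$ is a finite set of primes. For $x\in V(\Q)\setminus D$ and $p\notin S$, let $n_p(D,x)\geq0$ be the $p$-adic valuation at $x$ of a local equation for $D$. It is an integer, it is additive in $D$, and
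\begin{equation}\label{FMT}
\sum_{p\notin S}n_p(D,x)\log p\leq h_D(x)+O(1).
\end{equation}
We need the case of rational points of \cite[Conjecture 2.3]{Vojta}.

\begin{thm}[{\cite[Theorem A]{OAI}}]\label{vojta}
Let $D$ be a reduced divisor on $V$ with simple normal crossings, let $A$ be ample and let $\epsilon>0$. There is a proper closed subset $Z\subset V$ containing $D$ such that, for all $x\in V(\Q)\setminus Z$,
\[
h_{K_V+D}(x)\leq\sum_{p\notin S}\min\big(1,n_p(D,x)\big)\log p+\epsilon h_A(x)+O(1).
\]
\end{thm}

Our divisors can be very singular, so we apply this on a blow-up, as Silverman \cite{Silverman} did for greatest common divisors. The essential point of the next lemma is that $C_G$ does not depend on $F$.

\begin{lem}\label{key}
Let $G\subset\SL_s$ be a connected algebraic group over $\Q$. There is $C_G>0$ such that the following holds. For every $m\geq1$ and every polynomial $F$ which is reduced on $G^m$, there is a polynomial $R$, not identically zero on $G^m$, such that $F(x)\neq0$ and
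\begin{equation}\label{keyeq}
\sum_{p^2\mid F(x)}\log p\leq C_G\,m\log H+O_F(1)
\end{equation}
whenever $H\geq2$, $x=(x_1,\dots,x_m)\in G(\Z)^m$, $\max_i\|x_i\|\leq H$ and $R(x)\neq0$.
\end{lem}

\begin{proof}
We use the following standard fact twice. If $\psi$ is a morphism from a locally closed subvariety of affine space to a projective variety, then any Weil height of $\psi(x)$ is $O(\log H)$ at the integer points $x$ of size at most $H$. Indeed, every height is dominated by a very ample one, and $\psi$ is given by polynomials on each member of a finite open cover.

Fix a smooth projective compactification $Y$ of $G$ over $\Q$, and put $V=Y^m$. By the fact above, there is $C_Y$ depending only on $G$ and $Y$ such that
\begin{equation}\label{canon}
-h_{K_V}(x)=-\sum_{i\leq m}h_{K_Y}(x_i)+O(1)\leq C_Y\,m\log H+O(1).
\end{equation}

Let $D_0$ be the closure in $V$ of the divisor of $F$. By Hironaka's theorem there is a composition $\pi:V'\to V$ of blow-ups with smooth centres lying over $D_0$ such that $D=(\pi^*D_0)_{\mathrm{red}}$ has simple normal crossings. We have
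\[
K_{V'}=\pi^*K_V+E,
\]
where $E$ is effective and its components are exactly the exceptional divisors of $\pi$. Since $D_0$ is reduced, the components of $\pi^*D_0$ which are not exceptional have multiplicity one. Hence $D+aE-\pi^*D_0$ is effective for some integer $a\geq1$. Choose $S$ so that all these objects and relations extend over $\Z[S^{-1}]$, with $G^m$ an open subscheme on which $F$ is an equation for $D_0$.

Let $x\in G(\Z)^m$ with $F(x)\neq0$. It has a unique preimage $x'\in V'(\Q)$, which lies outside $D$ and $E$. For $p\notin S$ we have
\[
v_p(F(x))=n_p(\pi^*D_0,x')\leq n_p(D,x')+a\,n_p(E,x').
\]
So if $p^2\mid F(x)$, then $n_p(D,x')\geq2$ or $n_p(E,x')\geq1$. In both cases the nonnegative integer
\[
n_p(D,x')-\min\big(1,n_p(D,x')\big)+n_p(E,x')
\]
is at least $1$. Multiply it by $\log p$ and sum over all $p\notin S$. By \eqref{FMT} and Theorem \ref{vojta} for $(V',D)$, we get for $x'\notin Z$
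\begin{align*}
\sum_{p^2\mid F(x)}\log p&\leq h_D(x')+h_E(x')-h_{K_{V'}+D}(x')+\epsilon h_A(x')+O(1)\\
&=-h_{K_V}(x)+\epsilon h_A(x')+O(1).
\end{align*}
The map $x\mapsto x'$ is a morphism on $\{F\neq0\}$. We may therefore choose $\epsilon$ in terms of $F$ so that $\epsilon h_A(x')\leq\log H$. Then \eqref{canon} gives \eqref{keyeq} with $C_G=C_Y+1$. For $R$ we take the product of $F$ and a polynomial which vanishes on $\pi(Z)\cap G^m$ but not on all of $G^m$.
\end{proof}

\section{Proof of Theorem \ref{intermediate}}

Fix an integer $K>2C_G/\delta$ and consider on $G^{2K}$ the polynomial
\[
F(x_1,\dots,x_K,y_1,\dots,y_K)=\prod_{i,j\leq K}f(x_iy_j).
\]
We first check that it is reduced. Let $W$ be a geometric component of the divisor of $f$. Taking $x_iy_j$ as a variable in place of $x_i$, we see that $W_{ij}=\{x_iy_j\in W\}$ is irreducible and that $f(x_iy_j)$ vanishes on it to order one. If $(i',j')\neq(i,j)$, then one of $x_{i'}$, $y_{j'}$ can be varied freely without leaving $W_{ij}$. Thus $f(x_{i'}y_{j'})$ does not vanish identically on $W_{ij}$, and $F$ is reduced. Let $R$ be the polynomial given by Lemma \ref{key}.

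Let $\chi(g,g')$ be $1$ if $p^2\mid f(gg')$ for some $p>H^\delta$, and $0$ otherwise. Let $\mathcal B$ be the event that $\chi(\alpha_i,\beta_j)=1$ for all $i,j$. Two applications of Jensen's inequality give
\begin{equation}\label{jensen}
\PP(\mathcal B)=\EE_{\alpha_1,\dots,\alpha_K}\Big(\EE_\beta\prod_{i\leq K}\chi(\alpha_i,\beta)\Big)^K\geq\Big(\EE_\beta\big(\EE_\alpha\chi(\alpha,\beta)\big)^K\Big)^K\geq\big(\EE\chi(\alpha,\beta)\big)^{K^2}.
\end{equation}

When $\chi(\alpha_i,\beta_j)=1$, let $p_{ij}$ be the least prime $p>H^\delta$ with $p^2\mid f(\alpha_i\beta_j)$. Suppose that $\mathcal B$ holds, that $R$ does not vanish and that the $p_{ij}$ are distinct. Then \eqref{keyeq} gives
\[
K^2\delta\log H\leq2C_GK\log H+O(1),
\]
which is false for large $H$. So $\mathcal B$ implies that $R$ vanishes or that $p_{ij}=p_{i'j'}$ for some $(i,j)\neq(i',j')$.

If $j\neq j'$, condition on all the variables except $\beta_{j'}$. This fixes $p_{ij}$, which by \eqref{eta} divides $f(\alpha_{i'}\beta_{j'})$ with probability at most $\eta$. If $j=j'$, then $i\neq i'$ and we argue in the same way with $\alpha_{i'}$. Therefore $\PP(\mathcal B)\leq K^4\eta+\PP(R=0)$, and the theorem follows from \eqref{jensen}. \qed

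\section{Main term}\label{mainterm}

In Sections \ref{mainterm} to \ref{proofmain} we assume the hypotheses of Theorem \ref{main}, and we take $N=f(\gamma_k)$ and $y=e^{\delta k}$. We use two known facts.

\begin{enumerate}[(A)]
\item \emph{Strong approximation.} There are $p_0$ and open subgroups $U_p\subset G(\Z_p)$, for $p>p_0$, whose indices are bounded and such that $\prod_{p>p_0}U_p\subset\widehat\Gamma$. This is Nori's theorem \cite[Theorem 5.4]{Nori}, applied to the simply connected cover $\widetilde G$ as in \cite[\S2.3]{SG}. The group $U_p$ is the image of $\widetilde G(\Z_p)$, and for large $p$ its index is at most the degree of the cover.
\item \emph{Expansion} \cite[Theorem 1]{SG}. Let $\Gamma_q$ be the image of $\Gamma$ modulo $q$. For any finite symmetric generating set of $\Gamma$, the Cayley graphs of the groups $\Gamma_q$ with $q$ cubefree form a family of expanders.
\end{enumerate}

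For squarefree $d$ put $\varrho(d)=\haar\{g;\ d^2\mid f(g)\}$.

\begin{lem}\label{local}
We have $\varrho(d)\ll d^{-3/2}$ and, for all large $z$,
\begin{equation}\label{positive}
C(\Gamma,f)\geq\tfrac12\,\haar\{g;\ p^2\nmid f(g)\text{ for all }p\leq z\}.
\end{equation}
If the polynomial $R$ is not identically zero on $G^m$, then $\haar^{\otimes m}\{p\mid R\}\ll_R1/p$.
\end{lem}

\begin{proof}
Let $D=\dim G$. For large $p$ the group $G$ has smooth connected reduction, with $\gg p^D$ points over $\mathbb F_p$. Since $R$ has $O(p^{mD-1})$ zeros on $G(\mathbb F_p)^m$, the set $\{p\mid R\}$ has Haar measure $O(1/p)$ in $G(\Z_p)^m$.

As $f$ is reduced, the locus where $f$ and its differential on $G$ both vanish has codimension at least two. It has $O(p^{D-2})$ points over $\mathbb F_p$. Above each of the $O(p^{D-1})$ other zeros of $f$, a proportion $1/p$ of the points modulo $p^2$ satisfy $p^2\mid f$. So $\{p^2\mid f\}$ has measure $O(p^{-2})$ in $G(\Z_p)$.

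Let $z\geq p_0$, and let $g$ and $u$ be independent and Haar distributed in $\widehat\Gamma$ and $\prod_{p>z}U_p$. Then $gu$ has law $\haar$. Given $g$, the components of $gu$ at the primes $p\leq z$ are fixed. The other components are independent, and by (A) they have bounded densities with respect to the Haar measures of the groups $G(\Z_p)$.

Taking $z=p_0$ gives the last assertion, and also $\varrho(d)\leq\prod_{p\mid d,\,p>p_0}O(p^{-2})\ll d^{-3/2}$. For large $z$, the conditional probability that $p^2\mid f(gu)$ for some $p>z$ is $O(1/z)$. This gives \eqref{positive}.
\end{proof}

\begin{lem}\label{mixing}
There is $0<\lambda<1$ such that, for all cubefree $q$, all $\mathcal A\subset\Gamma_q$ and all $\ell\geq1$,
\[
\left|\PP(\gamma_\ell\bmod q\in\mathcal A)-\frac{\#\mathcal A}{\#\Gamma_q}\right|\leq q^{s^2}\lambda^\ell.
\]
\end{lem}

\begin{proof}
Let $T$ be the transition operator of the walk, acting on the functions of mean zero on $\Gamma_q$. Let $\Omega$ consist of the possible steps and their inverses, and let $T_\Omega$ be the operator of averaging over $\Omega$. By (B), and because $1\in\Omega$, we have $\|T_\Omega\|\leq\lambda_0<1$ uniformly in $q$.

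The operator $T^*T$ averages over a fixed probability measure on $\Gamma$. Since the identity is a possible step, the support of this measure contains $\Omega$. Hence $\|T\|^2\leq\theta\lambda_0+1-\theta$ for a fixed $\theta\in(0,1)$. The lemma follows, since $\#\Gamma_q\leq q^{s^2}$.
\end{proof}

By Lemma \ref{local} the series $\sum_d\mu(d)\varrho(d)$ converges absolutely, and by inclusion and exclusion its sum is $C(\Gamma,f)$. Applying Lemma \ref{mixing} with $q=d^2$ for squarefree $d\leq y^2$, we obtain
\begin{equation}\label{small}
|S_{\leq y}-C(\Gamma,f)|+T_y\ll y^{-1/2}+y^{4s^2+2}\lambda^k.
\end{equation}

\section{Bounding $S_{>y}$}

We must estimate the two terms in Theorem \ref{intermediate}.

\begin{lem}\label{escape}
There is $c_0>0$ with the following property. If $R$ is not identically zero on $G^m$ and $x_1,\dots,x_m$ are independent walks with at least $\ell$ steps each, then
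\[
\PP\big(R(x_1,\dots,x_m)=0\big)\ll_Re^{-c_0\ell}.
\]
\end{lem}

\begin{proof}
By Lemmas \ref{local} and \ref{mixing}, the probability that $p\mid R(x_1,\dots,x_m)$ is $\ll_R1/p+p^{s^2}\lambda^\ell$. Choose a prime $p\asymp\lambda^{-\ell/(s^2+1)}$.
\end{proof}

Lemma \ref{mixing} says nothing about very large primes. For these we use a device familiar from \cite{BG}: along a short walk, a congruence to a large modulus is an equality.

\begin{lem}\label{modp}
For every $\delta>0$ there is $c>0$ such that
\[
\PP\big(p\mid f(g\gamma_jg')\big)\ll e^{-ck}
\]
uniformly for $j\geq k/3$, $p>e^{\delta k}$ and $g,g'\in G(\Z)$.
\end{lem}

\begin{proof}
Let $M$ be the group of functions on $G$ given by integer polynomials of degree at most $\deg f$. It is free of finite rank; let $\phi_1,\dots,\phi_r$ be a basis. These functions are linearly independent, so
\[
\Delta(x_1,\dots,x_r)=\det\big(\phi_i(x_{i'})\big)_{i,i'\leq r}
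\]
is not identically zero on $G^r$. For large $p$ we have $f\notin pM$. The substitution $x\mapsto gxg'$ induces an automorphism of $M$. Hence $f(gxg')=\sum_ia_i\phi_i(x)$ with integers $a_i$ not all divisible by $p$.

There is $B_1>0$ such that $|\Delta|\leq e^{B_1\ell}$ when the arguments are walks of length $\ell\geq1$. Put $\ell=\lfloor k\min(1/3,\delta/B_1)\rfloor$. By conditioning on the last $j-\ell$ steps and changing $g'$, we may suppose that $j=\ell$.

Take independent copies $x_1,\dots,x_r$ of $\gamma_\ell$. If $p$ divides all the numbers $f(gx_ig')$, then it divides $\Delta(x_1,\dots,x_r)$. This integer is smaller than $p$ in absolute value, so it is zero. By Lemma \ref{escape},
\[
\PP\big(p\mid f(g\gamma_\ell g')\big)^r\leq\PP(\Delta=0)\ll e^{-c_0\ell}.\qedhere
\]
\end{proof}

Write $\gamma_k=\alpha\beta$, where $\alpha$ is the product of the first $\lfloor k/2\rfloor$ steps. For a suitable constant $B$ we have $\|\alpha\|,\|\beta\|,|f(\gamma_k)|\leq H=e^{Bk}$. We apply Theorem \ref{intermediate} with $\delta/B$ in place of $\delta$. Neither $K$ nor $R$ depends on $k$. So Lemmas \ref{escape} and \ref{modp} show that, for every $\delta>0$, there is $c>0$ with
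\begin{equation}\label{large}
S_{>y}\ll e^{-ck}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Fix $0<\delta<c_0$ so small that $e^{(4s^2+2)\delta}\lambda<1$. Then the right-hand side of \eqref{small} is $O(e^{-ck})$, and so is $y\,\PP(N=0)$ by Lemma \ref{escape}. We insert these bounds and \eqref{large} in Lemma \ref{sieve}, with $X=e^{Bk}$ and $\epsilon$ small enough. This gives $E(k)\ll e^{-ck}$.

In particular i) implies ii). Clearly ii) implies iii). If iii) holds, then the set in \eqref{positive} is open and nonempty, so it has positive measure, and i) follows. This proves Theorem \ref{main}.

For Corollary \ref{dense}, let the steps be uniformly distributed among the generators of $\Gamma^+$ and the identity. Then $\gamma_k\in\Gamma^+$, and $f(\gamma_k)$ is squarefree with probability tending to $C(\Gamma,f)>0$. By Lemma \ref{escape}, the probability that $\gamma_k$ lies in a given proper closed subset of $G$ tends to zero. \qed

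\section{Proof of Theorem \ref{digits}}

Let $n=\sum_{i<k}\varepsilon_ib^i$ be uniformly distributed in $\D_k$. We take $N=f(n)$ and $y=e^{\delta k}$, with $\delta>0$ small and fixed. Put
\begin{equation}\label{Phi}
\Phi_k(\theta)=|\EE\,e(n\theta)|=\prod_{0\leq i<k}\Phi_1(b^i\theta).
\end{equation}

\subsection{Small moduli}

Write a squarefree $d$ as $d_1d_2$ with $d_1\mid b$ and $(d_2,b)=1$. The digits $\varepsilon_0,\varepsilon_1$ decide whether $d_1^2\mid f(n)$; let $\varrho_b(d_1)$ be the probability of this event. Given these two digits, the condition $d_2^2\mid f(n)$ says that $\lfloor n/b^2\rfloor\in\D_{k-2}$ lies in one of $\rho(d_2^2)$ classes modulo $d_2^2$. Detecting these classes by additive characters, we find
\begin{equation}\label{digitlocal}
\PP(d^2\mid N)=\varrho_b(d_1)\frac{\rho(d_2^2)}{d_2^2}+O(r(d_2)),\qquad r(d_2)=\frac{\rho(d_2^2)}{d_2^2}\sum_{0<a<d_2^2}\Phi_{k-2}\left(\frac{a}{d_2^2}\right).
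\end{equation}

Since $f$ has no repeated root, $\rho(d_2^2)\ll d_2^{1/4}$. Let $1\leq Y\leq y^2$. A given fraction occurs for at most $2Y$ values of $d_2\in(Y,2Y]$. If $\delta$ is small enough, Lemma \ref{expsum} below applies with $Q=4Y^2$ and gives
\begin{equation}\label{dyadic}
\sum_{Y<d_2\leq2Y}r(d_2)\ll Y^{-1/2}\exp\left(-\frac{ck}{\log2Y}\right).
\end{equation}
The right-hand side is $\ll Y^{-1/4}e^{-c\sqrt k}$. We have $r(1)=0$ and $\sum_{d_1\mid b}\mu(d_1)\varrho_b(d_1)=C_b$. Summing over dyadic values of $Y$, we get
\begin{equation}\label{digitsmall}
S_{\leq y}=C_b\prod_{p\nmid b}\left(1-\frac{\rho(p^2)}{p^2}\right)+O\big(e^{-c\sqrt k}\big),\qquad T_y\ll y^{-1/2}.
\end{equation}
For the second bound we used that $d>y$ forces $d_2>y/b$.

\subsection{Large primes}

Write $n=\alpha+\beta$, where $\alpha$ is formed by the lowest $\lfloor k/2\rfloor$ digits. We apply Theorem \ref{intermediate} with $G=\Ga$, $H=b^k$ and $\delta/\log b$ in place of $\delta$.

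Let $p>y$ and $\ell=\lfloor\delta k/\log b\rfloor$. Fix all but $\ell$ consecutive digits of $\alpha$. As $p\nmid b$ and $p>b^\ell$, the remaining $(\#\D)^\ell$ values of $\alpha$ are distinct modulo $p$. The same holds for $\beta$. Since $f$ has at most $\deg f$ roots modulo $p$, condition \eqref{eta} holds with $\eta=2^{-\ell}\deg f$.

Each of $\alpha,\beta$ is uniformly distributed on at least $2^{\lfloor k/2\rfloor}$ values. The Schwartz--Zippel lemma therefore gives $\PP(R=0)\ll2^{-k/2}$. It follows that $S_{>y}\ll e^{-ck}$. We also have $\PP(N=0)\ll2^{-k}$. Formula \eqref{digitseq} now follows from \eqref{digitsmall} and Lemma \ref{sieve} with $\epsilon$ small. \qed

\begin{rmk}
For $f(x)=x$ and with an error $o(1)$, the $abc$ inequality over $\Q$ is enough. Fix $\ell$ and put $F(x)=\prod_{v\in\D_\ell}(x+v)$. By \cite{Granville}, that inequality gives $\prod_{p^2\mid F(x)}p\ll_\ell x^2$ for $x\geq1$. A prime $p>y$ divides at most one factor $x+v$. Letting $x$ run over $b^\ell\D_{k-\ell}$, we get $S_{>y}\ll2^{-\ell}+o(1)$ with a constant independent of $\ell$, and so $S_{>y}=o(1)$. The primes $p\leq y$ are handled by \eqref{digitlocal} and \eqref{dyadic}.
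\end{rmk}

\section{Proof of Theorem \ref{PS}}

Put $u=\lfloor\sigma\rfloor\geq1$ and let $n$ be uniformly distributed among the integers of $(X,2X]$. There is $\kappa>0$ such that
\begin{equation}\label{level}
\PP\big(\lfloor n^\sigma\rfloor\equiv a\bmod q\big)=\frac1q+O(X^{-\kappa})\qquad(q\leq X^\kappa).
\end{equation}
Indeed, for $0\leq a<q$ the congruence says that the fractional part of $n^\sigma/q$ lies in $[a/q,(a+1)/q)$. So \eqref{level} follows from the Erd\H{o}s--Tur\'an inequality and van der Corput's derivative test of order $u+1$ (see \cite[Chapter V]{Titchmarsh}).

Let $\delta=\kappa/2$ and fix $z$. By \eqref{level}, the probability that $p^2\nmid f(\lfloor n^\sigma\rfloor)$ for all $p\leq z$ tends to $\prod_{p\leq z}(1-\rho(p^2)/p^2)$. The primes in $(z,X^\delta]$ remove a probability $O(1/z)+o(1)$. Hence it suffices to prove that
\begin{equation}\label{PSgoal}
S_{>X^\delta}=\PP\big(p^2\mid f(\lfloor n^\sigma\rfloor)\text{ for some }p>X^\delta\big)=o(1).
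\end{equation}

Fix a large integer $K$ and put $m_j=\lfloor(n+j)^\sigma\rfloor$ for $0\leq j<K$. By Taylor's formula,
\begin{equation}\label{taylor}
|m_j-P_n(j)|\leq2\qquad(0\leq j<K),
\end{equation}
where $P_n$ is a real polynomial of degree $u$ with leading coefficient $\binom{\sigma}{u}n^{\sigma-u}$.

\begin{lem}\label{fewprimes}
There is $C_1$, independent of $K$, such that with probability $1-o(1)$ at most $C_1$ primes $p>X^\delta$ satisfy $p^2\mid f(m_j)$ for some $j<K$.
\end{lem}

\begin{proof}
Put $\mathbf a=(m_0,\dots,m_u)$. We first show that $\PP(R(\mathbf a)=0)=o(1)$ for every nonzero polynomial $R$.

Write $\mathbf a=\mathbf v(n)-\boldsymbol\theta(n)$ with $\mathbf v(x)=((x+i)^\sigma)_{0\leq i\leq u}$. Let $(h_i)$ be a nonzero integer vector, and let $j\leq u$ be least with $\sum_ih_ii^j\neq0$. Then $\sum_ih_i(x+i)^\sigma$ is asymptotic to a nonzero multiple of $x^{\sigma-j}$, and $\sigma-j$ is positive and not an integer. This function is therefore equidistributed modulo one along the integers (see \cite{Bosh}). By Weyl's criterion, $\boldsymbol\theta(n)$ is equidistributed in $[0,1]^{u+1}$.

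Expand $R(\mathbf v(x)-\boldsymbol\theta)=\sum_\nu q_\nu(x)\boldsymbol\theta^\nu$. At least one $q_\nu$ is a nonzero constant. All of them are logarithmico-exponential functions, so the quotient of any two nonzero ones has a finite or infinite limit \cite{Hardy}. Divide by a coefficient of fastest growth. The result converges, uniformly on the cube, to a nonzero real polynomial $R_\infty(\boldsymbol\theta)$. So $R(\mathbf a)=0$ forces $R_\infty(\boldsymbol\theta(n))=o(1)$, which has probability $o(1)$ by equidistribution.

Now let $L_j(x_0,\dots,x_u)$ be the value at $j$ of the polynomial of degree at most $u$ which takes the value $x_i$ at $i$ for $0\leq i\leq u$. These linear forms have integer coefficients. No two are proportional, because $L_j(1,\dots,1)=1$ and $L_j(0,1,\dots,u)=j$. By \eqref{taylor} we have $m_j=L_j(\mathbf a)+r_j$ with integers $r_j=O_K(1)$. For each of the finitely many possible vectors $(r_j)$, the polynomial
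\[
F(\mathbf x)=\prod_{0\leq j<K}f(L_j(\mathbf x)+r_j)
\]
is reduced on $\Ga^{u+1}$. Apply Lemma \ref{key} to each of them, with $m=u+1$ and $H=(3X)^\sigma$. With probability $1-o(1)$, the number of primes in question is then at most $C_{\Ga}(u+1)\sigma/\delta+o(1)$.
\end{proof}

\begin{lem}\label{spread}
Let $0<\tau<1$ and let $K$ be large in terms of $\tau$. Outside an event of probability $O_\tau(1/K)+o(1)$, no residue class modulo any prime $p>X^\delta$ contains $m_j$ for $\tau K$ or more indices $j<K$.
\end{lem}

\begin{proof}
Suppose that the $m_j$ with $j\in J$ are congruent modulo $p$, where $\#J\geq\tau K$. Take their divided difference at any $u+2$ points of $J$ and clear the denominators. We get an integer combination of the $m_j$ whose coefficients add up to zero, so it is divisible by $p$. By \eqref{taylor} it is $O_K(1)$, and hence it vanishes. So there is a rational polynomial $P$ of degree at most $u$ with $P(j)=m_j$ on $J$. Let $\xi$ be its coefficient of degree $u$.

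Put $t=\lfloor\#J/(u+1)\rfloor\geq\tau K/(2u+2)$. The set $J$ contains $t$ disjoint blocks of $u+1$ successive elements. One of these blocks has diameter at most $W=\lceil(2u+2)/\tau\rceil$. Lagrange interpolation on it shows that $w\xi\in\Z$, where $w=(W!)^u$.

The set $J$ also contains $u+1$ elements at mutual distance at least $t$. Interpolating $P_n-P$ at these points and using \eqref{taylor}, we get $\binom{\sigma}{u}n^{\sigma-u}-\xi\ll t^{-u}$. Therefore
\[
\left\|w\binom{\sigma}{u}n^{\sigma-u}\right\|\ll_\tau\frac1K.
\]
This condition involves neither $p$ nor $J$. As $0<\sigma-u<1$, the sequence inside the norm is equidistributed modulo one, and the lemma follows.
\end{proof}

Outside the two exceptional events, at most $C_1\tau K\deg f$ indices $j<K$ are such that $p^2\mid f(m_j)$ for some $p>X^\delta$. For each $j$, this happens with probability $S_{>X^\delta}+o(1)$. Averaging over $j$, we deduce
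\[
S_{>X^\delta}\leq C_1\tau\deg f+O_\tau(1/K)+o(1).
\]
We let $X\to\infty$, then $K\to\infty$, and finally $\tau\to0$. This proves \eqref{PSgoal}, and Theorem \ref{PS} follows by dyadic summation. \qed

\section{Appendix}

We prove the bound for exponential sums used in \eqref{dyadic}. Estimates of this kind go back to Konyagin \cite{Konyagin}.

\begin{lem}\label{expsum}
Let $\Phi_k$ be as in \eqref{Phi}. For $Q\geq2$ let $\mathcal F$ be the set of reduced fractions $a/q\in(0,1)$ with $q\leq Q$ and $(q,b)=1$. There are $A,c>0$ such that, for $k\geq A\log Q$,
\[
\sum_{\theta\in\mathcal F}\Phi_k(\theta)\ll Q^{1/8}\exp\left(-\frac{ck}{\log Q}\right).
\]
\end{lem}

\begin{proof}
By the hypothesis on $\D$, there is $0<\lambda<1$ such that $\Phi_1(\theta)\leq\lambda$ whenever $\|\theta\|\geq b^{-2}$. Write $\theta=\sum_{i\geq1}t_ib^{-i}$ in base $b$. Then
\begin{equation}\label{pair}
\Phi_1(b^i\theta)\leq\lambda\quad\text{unless}\quad(t_{i+1},t_{i+2})\in\{(0,0),(b-1,b-1)\}.
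\end{equation}

Let $L\geq2$ be least with $b^L>Q^2$, and fix an integer $r$ with $1+(b-1)\lambda^r\leq b^{1/16}$. Distinct elements of $\mathcal F$ differ by more than $b^{-L}$, so they have distinct strings $(t_1,\dots,t_L)$. By \eqref{pair}, each change of digit in this string contributes a factor at most $\lambda$ to $\Phi_L(\theta)$. Hence
\[
\sum_{\theta\in\mathcal F}\Phi_L(\theta)^r\leq b\big(1+(b-1)\lambda^r\big)^{L-1}\ll Q^{1/8}.
\]
Multiplication by $b$ permutes $\mathcal F$ modulo one. By H\"older's inequality,
\[
\sum_{\theta\in\mathcal F}\Phi_{rL}(\theta)=\sum_{\theta\in\mathcal F}\prod_{0\leq j<r}\Phi_L(b^{jL}\theta)\leq\sum_{\theta\in\mathcal F}\Phi_L(\theta)^r\ll Q^{1/8}.
\]

Finally, every $\theta\in\mathcal F$ has $\|\theta\|>b^{-L}$. Its first $L$ digits are thus neither all $0$ nor all $b-1$, and \eqref{pair} gives $\Phi_L(\theta)\leq\lambda$. Consequently $\Phi_k(\theta)\leq\lambda^{\lfloor k/L\rfloor-r}\Phi_{rL}(\theta)$ for $k\geq rL$. Since $L\asymp\log Q$, the lemma follows.
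\end{proof}

\end{document}
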